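# Simple rational surface singularities and bicanonical forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a rational surface singularity is simple if and only if every bicanonical form on its smooth part has at most simple poles on a good resolution. This gives one short proof of Stevens's classification of the simple singularities among quotient singularities, rational quadruple points and sandwiched singularities. The same proof establishes his conjecture for all rational singularities.

## 1. Introduction

We work with complex analytic germs and shrink representatives freely. A singularity is *simple* if only finitely many isomorphism classes of singularities occur in its versal deformation. A rational surface singularity is *obtainable* if its minimal resolution graph arises from that of a rational double or triple point by making some weights (possibly none) more negative.

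**Previous results.** Stevens [St] conjectured that the simple normal surface singularities are exactly the obtainable ones. He proved that simple rational singularities are obtainable. He proved the converse for three classes, by three different methods:

- for quotient singularities, by the theorem of Esnault and Viehweg [EV];
- for rational quadruple points, by Laufer's theory of adjacencies [La2] and de Jong and van Straten's description of the versal base [JS1];
- for sandwiched singularities, by their deformation theory of decorated curves [JS2] and a case analysis.

I know of no later simplification or extension of this theorem.

**The result.** A *bicanonical form* on a normal surface singularity $(X,0)$ is a holomorphic section $\theta$ of $\omega^{\otimes2}$ on a punctured neighbourhood of $0$. It is meromorphic on any resolution. We write $\delta_2(X)=0$ if every such form has at most simple poles on a good resolution, that is, one whose exceptional divisor has simple normal crossings. This says that the density $|\theta|$ is integrable near $0$, so it does not depend on the resolution. It is the vanishing of Watanabe's second plurigenus [Wat].

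Recall the following extended Dynkin diagrams and their *marks* $m_i$. The diagram $\tilde D_n$, $n\ge4$, is a path of $n-3$ vertices of mark 2, with two leaves of mark 1 attached at each end. Writing a three-armed star as (centre; arm; arm; arm), with the arms read outwards, the others are
$$\tilde E_6=(3;\ 2,1;\ 2,1;\ 2,1),\qquad \tilde E_7=(4;\ 2;\ 3,2,1;\ 3,2,1),\qquad \tilde E_8=(6;\ 3;\ 4,2;\ 5,4,3,2,1).$$
In each diagram, the marks of the neighbours of a vertex $i$ add up to $2m_i$. Call a subtree of a resolution graph *forbidden* if it has one of these shapes and all its vertices of mark at least 3 are $(-2)$-curves.

**Theorem.** *For a rational surface singularity $X$ the following are equivalent.*

- (a) *$X$ is simple.*
- (b) *$X$ is obtainable.*
- (c) *$\delta_2(X)=0$.*
- (d) *The minimal resolution graph of $X$ has no forbidden subtree.*

All three of Stevens's classes are rational, so (a)⇔(b) contains his theorem. It also settles the rational cases he left open, which lie in Laufer's types III.4–III.9. We do not address the remaining part of his conjecture, that simple singularities must be rational.

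**What is new.** The new idea is to detect simpleness by condition (c). One application of a vanishing theorem shows that (c) persists in every one-parameter deformation, so we never need to know the components of the versal base. For the converse, one explicit regluing replaces the theory of adjacencies. No result of [St], [EV], [La2], [JS1] or [JS2] is used.

**Credit for ingredients.** The forbidden graphs and the reduction to a cross-ratio come from [St], where it is also observed that in special cases the marks are the coefficients of $-2K$. Proposition 1 is a special case of Ishii's semicontinuity of plurigenera [Is]. We prove it directly, by the extension method that goes back to [EV] and [Is]. The invariant $\delta_2$ was studied on extended Dynkin graphs by Wada [Wad]. Its relation to equisingular moduli, conjectured by Wahl [Wah] and proved in [BPSS, PS1], anticipates (b)⇔(c), for which we give an elementary proof.

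## 2. Notation and standard facts

Let $X$ be rational, with maximal ideal $\mathfrak m$ and minimal resolution $M$. The exceptional divisor $E=\sum E_i$ consists of smooth rational curves, and its dual graph $\Gamma$ is a tree. Put $E_i^2=-b_i$ and $K=K_M$, so that $K\cdot E_i=b_i-2\ge0$. For a cycle $D$ put $\chi(D)=-\frac12D\cdot(D+K)$. Besides resolution of singularities, we use the following facts.

**(F1)** [Ar] For $D>0$ we have $\chi(D)=h^0(\mathcal O_D)\ge1$, and $\chi(E)=1$. The fundamental cycle $Z$ satisfies $\mathfrak m\mathcal O_M=\mathcal O_M(-Z)$ and $\operatorname{mult}X=-Z^2=K\cdot Z+2$. Conversely, $\chi(Z)=1$ characterises rationality.

**(F2)** [Li, Theorem 12.1] A line bundle on $M$ of nonnegative degree on every $E_i$ is generated by its sections and has $H^1=0$. If all the degrees are zero, it is trivial.

**(F3)** [La1] An obtainable singularity is *taut*: it is determined up to isomorphism by its graph. These are parts I–III of Laufer's list, reproved in [PS2]. This fact is equally an input to Stevens's proof.

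**(F4)** Small deformations of rational singularities are rational [El]. Versality is an open condition [Bi], so the singularities of small deformations of a simple singularity are simple.

**(F5)** Kawamata–Viehweg vanishing ([Na]; see [Fu, Theorem 5.1]). Let $f$ be a projective bimeromorphic morphism from a manifold $Y$. Let $N$ be an $f$-nef $\mathbb Q$-divisor whose fractional part has simple normal crossing support. Then $R^1f_*\mathcal O_Y(K_Y+\lceil N\rceil)=0$.

**(F6)** [Ri] Let $\mathcal M\to T$ be a smooth family over a disc with special fibre $M$. After shrinking around $E$, there is a proper modification $\mathcal M\to\mathcal X$ over $T$, where $\mathcal X$ is normal and Stein and the exceptional set is proper over $T$.

## 3. Conditions (b), (c) and (d) are equivalent

For a cycle $G=\sum g_iE_i$ we have
$$(2K+G)\cdot E_i=(b_i-2)(2-g_i)+\Big(\sum_{j\sim i}g_j-2g_i\Big),\tag{1}$$
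where $j\sim i$ denotes adjacency in $\Gamma$.

**(b)⇒(c).** Suppose that a bicanonical form $\theta$ has a pole of order at least 2. Let $g_i$ be the maximum of 1 and the pole order of $\theta$ along $E_i$. Put $G=\sum g_iE_i$ and $P=G-E>0$. The divisor $\operatorname{div}\theta+G$ is effective and contains no component of $P$. Hence
$$(2K+G)\cdot E_i\ge0\quad\text{whenever } g_i\ge2 .$$
By (1), these inequalities survive when the $b_i$ are lowered. We may therefore regard $G$ and $P$ as cycles on the resolution of a rational double or triple point, where $K\cdot Z\le1$.

Put $n=\chi(G)\ge1$. Expanding the definition of $\chi$ gives $(K+G)\cdot P=\chi(E)-\chi(P)-\chi(G)\le -n$. Thus
$$0\le(2K+G)\cdot P\le K\cdot P-n .$$
In particular some $K\cdot E_i$ is positive, so $K\cdot G=K\cdot P+K\cdot E>n$.

On the other hand, the ideal $H^0(\mathcal O_M(-G))$ has colength at most $h^0(\mathcal O_G)=n$, so it contains $\mathfrak m^n$. Hence $G\le nZ$, and $K\cdot G\le nK\cdot Z\le n$. This is a contradiction.

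**(c)⇒(d).** Given a forbidden subtree, put $g_i=m_i$ on it and $g_i=0$ elsewhere. Both terms on the right of (1) are then nonnegative for every $i$. By (F2), $\mathcal O_M(2K+G)$ is generated by its sections. So some bicanonical form has a pole of order $\max m_i\ge2$.

**(d)⇒(b).** Since $\Gamma$ contains no $\tilde D_n$, it is a chain or a star with three arms. If its shape is a Dynkin diagram, it is obtained from a double point.

Otherwise let $p\le q\le r$ be the lengths of the arms, not counting the centre. Then $p\ge2$; or $p=1$ and $q\ge3$; or $(p,q)=(1,2)$ and $r\ge5$. Accordingly $\Gamma$ has a subtree of shape $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$. By (d), some vertex $v$ of mark at least 3 has $b_v\ge3$.

Give $v$ the weight $-3$ and every other vertex of $\Gamma$ the weight $-2$. The result is one of the following graphs from Artin's list of triple points [Ar]. We show the fundamental cycle, with $v$ underlined; in each case $Z^2=-3$ and $K\cdot Z=1$.

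| Arms | Position of $v$ | $Z$ |
|---|---|---|
| any | centre | $(\underline1;\ 1,\dots,1;\ 1,\dots,1;\ 1,\dots,1)$ |
| $p=1$ | first on one of the two longer arms | $(2;\ 1;\ \underline1,1,\dots,1;\ 2,\dots,2,1)$ |
| $(1,2,r)$ | on the shortest arm | $(3;\ \underline1;\ 2,1;\ 3,\dots,3,2,1)$ |
| $(1,2,r)$ | second on the longest arm | $(3;\ 2;\ 2,1;\ 2,\underline1,1,\dots,1)$ |
| $(1,2,r)$ | third on the longest arm | $(4;\ 2;\ 3,2;\ 3,2,\underline1,1,\dots,1)$ |

Hence $X$ is obtainable. ∎

## 4. Condition (c) implies simpleness

**Proposition 1.** *Let $\mathcal X\to T$ be a deformation of a normal surface singularity $X$ over a disc with coordinate $t$. If $\delta_2(X)=0$, then $\delta_2=0$ at every singular point of $X_t$ for small $t$.*

*Proof.* The threefold $\mathcal X$ is normal, and the set $\Sigma$ of singular points of the fibres is finite over $T$. Let $\mathcal F=\mathcal O_{\mathcal X}(2K_{\mathcal X}+2X)$. This is the coherent reflexive sheaf of bicanonical forms on $\mathcal X\setminus\Sigma$ with at most a double pole along $X$. Dividing a section $\theta$ by $(dt/t)^2$ gives a bicanonical form $\theta_t$ on each fibre. We have $\theta_0=0$ exactly when $\theta\in t\mathcal F$.

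Choose a projective resolution $f\colon Y\to\mathcal X$, an isomorphism outside $\Sigma$, with two properties:

- $f^*\mathcal F/\text{torsion}$ is invertible;
- $f^{-1}(\Sigma)$ is a divisor which, together with the strict transform $W$ of $X$, has simple normal crossings.

Then the sections of $\mathcal F$ generate a line bundle
$$\mathcal O_Y(2K_Y+2W+G),\tag{2}$$
where $G$ is an integral divisor supported on $f^{-1}(\Sigma)$. We claim that, over a neighbourhood of $0$, all coefficients of $G$ are at most 1. Put $G'=\lceil G/2\rceil$. An integer $g$ satisfies $g\le1$ if and only if $g\le\lceil g/2\rceil$, so the claim is that $G\le G'$.

By adjunction, the forms $\theta_0$ generate $\mathcal O_W(2K_W+G|_W)$. Since $W\to X$ is a good resolution and $\delta_2(X)=0$, every component of $G$ that meets $W$ has coefficient at most 1. Thus
$$G|_W\le G'|_W.\tag{3}$$

The $\mathbb Q$-divisor $N=K_Y+W+\frac12G$ is $f$-nef, because (2) is generated by sections. So (F5) gives $R^1f_*\mathcal O_Y(2K_Y+W+G')=0$. Therefore the restriction map
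$$\mathcal F':=f_*\mathcal O_Y(2K_Y+2W+G')\longrightarrow f_*\mathcal O_W(2K_W+G'|_W)$$
is surjective. We have $\mathcal F'\subset\mathcal F$, since $G'$ lies over $\Sigma$. By (3), the target contains $\theta_0$ for every $\theta\in\mathcal F$. Hence $\mathcal F=\mathcal F'+t\mathcal F$ at $0$, and Nakayama's lemma gives $\mathcal F=\mathcal F'$ near $0$. As $\mathcal F$ generates (2), it follows that $G\le G'$. This proves the claim.

For small $t\ne0$, the fibre $Y_t$ is a good resolution of $X_t$ and is transverse to $G$, by generic smoothness. So every $\theta_t$ has at most simple poles on $Y_t$.

Finally, a reflexive sheaf on a normal threefold is Cohen–Macaulay outside a discrete set. Hence $\mathcal F|_{X_t}$ has depth 2 for small $t\ne0$, and its sections extend across points. So every bicanonical form at a singular point of $X_t$ equals $\theta_t$ for some local section $\theta$ of $\mathcal F$. ∎

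**(c)⇒(a).** We show that any deformation $\mathcal X\to(B,0)$ of $X$ contains only finitely many isomorphism classes of singularities. We use induction on $\dim B$, and may assume that $B$ is reduced, irreducible and of positive dimension.

Take a log resolution of $\mathcal X$ and the relative singular locus $\Sigma$. The preimage of $\Sigma$ is proper over $B$. By generic smoothness, there is a nowhere dense closed analytic subset $B'\subset B$ outside which we obtain a family of good resolutions whose exceptional divisor has relative normal crossings. So all fibres over the connected set $B\setminus B'$ have the same finite collection of resolution graphs.

Choose a holomorphic arc through $0$ that is not contained in $B'$. By (F4) and Proposition 1, the singularities over its nearby points are rational and satisfy (c). They are obtainable by Section 3, and hence taut by (F3). So only finitely many isomorphism classes occur over $B\setminus B'$. The induction hypothesis deals with $B'$. ∎

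## 5. A forbidden subtree prevents simpleness

**Regluing.** Let $(x,y)$ be coordinates on $M$ centred at a point $p$ of a curve $E_i=\{y=0\}$. Since $\Gamma$ is a tree, a small annulus around $p$ in $E_i$ separates $E$. A thin neighbourhood of $E$ is therefore the union of an inner open set, containing $p$, and an outer open set, which overlap in a tube around the annulus.

Write $(x',y')$ for the coordinates on the inner set, and vary the identification $(x,y)=(x',y')$ on the tube holomorphically with a parameter $t$. After shrinking, this gives a smooth family $\mathcal M\to T$ with special fibre $M$. We may do this at several points at once.

Let $f\colon\mathcal M\to\mathcal X$ be the contraction given by (F6). Then *$\mathcal X$ is a deformation of $X$, and $M_t$ is the minimal resolution of $X_t$ for small $t$.*

To see this, let $\mathcal L$ be $\mathcal O_{\mathcal M}$ or $\omega_{\mathcal M}$. By (F2), $H^1(M,\mathcal L|_M)=0$. Nakayama's lemma gives $R^1f_*\mathcal L=0$ near $0$, so sections of $\mathcal L|_M$ extend. For $\mathcal O_{\mathcal M}$ this says that the special fibre of $\mathcal X$ is $X$. For $\omega_{\mathcal M}$ it shows, by (F2) again, that $K_{M_t}$ is generated by sections. So $M_t$ contains no $(-1)$-curve.

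**Lemma 2 (merging two vertices).** *Let $F_1,C_1,\dots,C_k,F_2$ be a path in $\Gamma$, with $k\ge0$ and all $C_j^2=-2$. There is a regluing in which every $E_i\neq F_1,F_2$ persists, and $D=F_1+C_1+\dots+C_k+F_2$ deforms to a smooth rational curve $F$. This curve satisfies $F^2=F_1^2+F_2^2+2$. It meets once each curve off the path that is adjacent to the path, and it meets no other persisting curve.*

*Proof.* For $\nu=1,2$ put $a_\nu=-F_\nu^2-1$. Choose a small disc $\Lambda_\nu$ transverse to $F_\nu$ at a smooth point $p_\nu$ of $E$. The divisor $D+a_1\Lambda_1+a_2\Lambda_2$ has degree zero on every component of $D$. The chain $D$ contracts to a rational singularity, so by (F2) this is the divisor of a holomorphic function $h$ defined near $D$.

At $p_\nu$ choose coordinates with $F_\nu=\{y=0\}$ and $h=x^{a_\nu}y$. Reglue by
$$x=x',\qquad y=y'+t\,x^{-a_\nu}.$$
On the tube, $h-t=x^{a_\nu}y'$. So the equations $h=t$ outside and $y'=0$ inside define a flat family of compact curves with special fibre $D$. At a node of $D$ the family has the form $uv=t$. Its nearby fibres $F$ are therefore smooth, connected and of genus $0$.

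The curves $E_i\ne F_1,F_2$ lie in the outer set, so they persist. The remaining assertions follow from $F^2=D^2$ and $F\cdot E_i=D\cdot E_i$. In particular $F\cdot C_j=0$. ∎

**(a)⇒(d).** Suppose that $X$ is simple and has a forbidden subtree. Lemma 2 produces forbidden subtrees in successive deformations, following the sequence
$$\tilde E_8\to\tilde E_7\to\tilde E_6\to\tilde D_5,\qquad \tilde D_n\to\tilde D_{n-1}\quad(n\ge5).$$
In describing these steps we name the old vertices by their marks.

- In $\tilde E_8$, merge the two vertices of mark 4. Then $F^2=-2$, and $F$ has the arms $(2)$, $(3,2,1)$ and $(3,6,5)$. Both long arms begin with a $(-2)$-curve, so this is a forbidden $\tilde E_7$.
- In $\tilde E_7$, merge the two vertices of mark 3. Then $F^2=-2$, and $F$ has the arms $(2,1)$, $(2,1)$ and $(2,4)$. This is a forbidden $\tilde E_6$.
- In $\tilde E_6$, merge two vertices of mark 2. Then $F$ meets two leaves and the third vertex of mark 2. That vertex also meets its own leaf and the old centre. This is a $\tilde D_5$.
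- In $\tilde D_n$ with $n\ge5$, merge two adjacent vertices of mark 2. This gives a $\tilde D_{n-1}$.

By (F4), each singularity so obtained is again rational and simple. We may therefore assume that $\Gamma$ contains $\tilde D_4$. Then some curve $E_0$ meets four others, at points $p_1,\dots,p_4$.

Choose coordinates centred at $p_4$ such that $E_0=\{y=0\}$ and $x$ restricts to an affine coordinate on $E_0\cong\mathbb P^1$. Reglue by $x=x'+t$, $y=y'$. All the curves persist. The points $p_1,p_2,p_3$ stay fixed and $p_4$ moves to $x=t$, so their cross-ratio is not constant.

A singularity determines only finitely many cross-ratios of intersection points on the curves of its minimal resolution. So infinitely many isomorphism classes occur for arbitrarily small $t$, contradicting simpleness. This completes the proof of the Theorem. ∎
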